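\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cdd}{\C^d_{\Delta}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\Vh}{\widehat{V}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{\sc Toric Quasifolds by Cross-Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple convex polytope, with a choice of facet normals and of a quasilattice
containing them, determines a complex quotient and a symplectic quotient. Battaglia
and Prato proved that the first is a complex quasifold on which a complex quasitorus
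acts with a dense open orbit, that it is equivariantly diffeomorphic to the second,
and that it is thereby K\"ahler. We give a short, self-contained proof of all these
statements. Each chart is a cross-section for the action of a vector space, and each
map between charts slides points along the orbits. The fact that every orbit reaches
the zero set of the moment mapping, usually derived from convexity or properness,
follows from the compactness of that set and the commutativity of the torus.
\end{abstract}

\section*{Introduction}

Let $\Delta$ be a simple convex polytope of dimension $n$ with $d$ facets. When
$\Delta$ is rational, its toric variety can be built in two ways: as the quotient
$M=\cdd/N_\C$ of an open subset of $\C^d$ by a subgroup of $(\C^*)^d$, or, following
Delzant \cite{D}, as the symplectic quotient $Z/N$ of a compact level set $Z$. Prato
\cite{P} and Battaglia--Prato \cite{BP1} extended the two constructions to nonrational
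polytopes. The resulting spaces are \emph{quasifolds}, and need not be Hausdorff. The
main results of \cite{BP1} say that $M$ is a complex quasifold with a dense open
quasitorus orbit, that the natural mapping $Z/N\to M$ is an equivariant
diffeomorphism, and that the two structures together are K\"ahler. How much is really
needed to prove this?

In this article we derive both results, for all the data allowed in \cite{BP1}, from
two product decompositions. The first, Lemma~\ref{section}, is linear algebra on a
universal cover, and it gives the charts of $M$ and their compatibility at once. The
second, Lemma~\ref{product}, is the diffeomorphism $A\times Z\simeq\cdd$, where
$A=N_\C\cap\R_{>0}^d$. Its essential point is the equality $AZ=\cdd$, for which we use
the following observation. The set $AZ$ is open and $Z$ is compact, so elements of
$(\C^*)^d$ close to the identity carry $Z$ into $AZ$. They commute with $A$, so they
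carry $AZ$ into itself, and hence so does the whole torus. But the torus sweeps out
$\cdd$ from $Z$, by the very definition of $\cdd$.

The proof in \cite{BP1} obtains this equality from Guillemin's theorem that the moment
mapping sends each $A$-orbit diffeomorphically onto an open convex cone
\cite[Appendix~1]{G}. It also computes two Jacobians, one to show that the charts are
homeomorphisms and one to show that the comparison mapping is a diffeomorphism, and it
takes the symplectic quasifold from \cite{P}. The changes of charts are written
explicitly there, and later as generalized Laurent monomials in \cite{BP2,BP3}; for
the smooth case see Duistermaat--Pelayo \cite{DP}. The other routes to $AZ=\cdd$ that
we know either minimize a proper convex function on each orbit, after Kempf--Ness
\cite{KN}, or first show that $A$ acts properly on $\cdd$, as in \cite{PU,Pa}. Our
proof has no convex analysis, properness argument, Jacobian determinant or transition
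formula. Its only analytic tool is the inverse function theorem, and the atlas and the
form on $Z/N$ are recovered along the way.

Several ingredients are borrowed. The charts are those of \cite{BP1}. The fact that an
$A$-orbit meets $Z$ transversally and at most once, and the final tangent space
computation, are standard in K\"ahler reduction \cite{K,BP1}. Toric quasifolds are
viewed as leaf spaces in \cite{BZ}, and the form $\Omega$ below is a transverse
K\"ahler form of the kind studied in \cite{M,I}. What we contribute is the argument
for $AZ=\cdd$, which we have not seen used for this purpose, and the reduction of all
the remaining verifications to cross-sections.

\section{Quasifolds and quasitori}

We collect the definitions of \cite{P,BP1} in the complex case. The real ones are
obtained by writing ``smooth'' for ``holomorphic'' and $\R^k$ for $\C^k$.

\begin{defn}[Model, submodel]
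A \emph{model} is an orbit space $\Vt/\Gamma$, where $\Vt$ is a connected and simply
connected complex manifold, and $\Gamma$ is a group, taken with the discrete topology,
that acts holomorphically and is free on a connected dense subset. Let
$W\subset\Vt/\Gamma$ be an open set whose preimage in $\Vt$ is connected. Then
$W=W^{\#}/\Lambda$, where $W^{\#}$ is the universal cover of that preimage and
$\Lambda$ consists of all lifts of elements of $\Gamma$. If this is a model, $W$ is
called a \emph{submodel}.
\end{defn}

A set containing a connected dense set is itself connected and dense, so it is the
same to ask that the entire free locus be connected and dense. A mapping of models is
\emph{holomorphic} if it has a holomorphic lift. It is a \emph{biholomorphism} if it
is bijective and has a biholomorphic lift.

\begin{defn}[Quasifold]
An \emph{atlas} of dimension $k$ on a topological space is an open cover
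$\{V_\alpha\}$ with homeomorphisms $\phi_\alpha\colon\Vt_\alpha/\Gamma_\alpha\to
V_\alpha$ from models, with $\Vt_\alpha$ open in $\C^k$. Each nonempty overlap must be
a submodel in both charts, and each $\phi_\beta^{-1}\circ\phi_\alpha$ must be a
biholomorphism of these submodels. A \emph{complex quasifold} is a space with an
atlas, which is understood to be completed to a maximal one.
\end{defn}

A continuous mapping of quasifolds is \emph{holomorphic} if it is given around every
point by a holomorphic mapping of models. It is a \emph{biholomorphism}, or in the
real case a \emph{diffeomorphism}, if it is bijective and these mappings of models are
such.

\begin{defn}[Form]
A \emph{differential form} on a quasifold is a family of $\Gamma_\alpha$-invariant
forms on the $\Vt_\alpha$ that correspond to each other under the lifts of the changes
of charts. It is \emph{symplectic}, or \emph{K\"ahler}, if every member of the family
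is.
\end{defn}

\begin{defn}[Quasitorus]
A \emph{quasilattice} $Q$ in a real vector space $\fd$ is the $\Z$-span of a finite
spanning set. The groups $D=\fd/Q$ and $D_\C=\fd_\C/Q$ are the corresponding
\emph{quasitorus} and \emph{complex quasitorus}; each is a quasifold with one chart.
An action of $D_\C$ on a complex quasifold $M$ is \emph{holomorphic} if the mapping
$D_\C\times M\to M$ is.
\end{defn}

\section{From the polytope to the complex atlas}

Let $\fd$ have dimension $n$, and let $\Delta\subset\fd^*$ be a simple convex polytope
of dimension $n$ with $d$ facets. Fix inward normals $X_1,\dots,X_d\in\fd$ to the
facets and a quasilattice $Q$ containing them, and write
\[
\Delta=\{\xi\mid \ell_j(\xi)\ge0,\ j=1,\dots,d\},\qquad
\ell_j(\xi)=\langle\xi,X_j\rangle-\lambda_j .
\]
For $\xi\in\Delta$ let $I_\xi=\{j\mid\ell_j(\xi)=0\}$. The set $\cdd$ consists of the
points $z\in\C^d$ such that $\{j\mid z_j=0\}=I_\xi$ for some $\xi\in\Delta$. For
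$K\subset\{1,\dots,d\}$ put
\[
\C^K=\{z\in\C^d\mid z_h=0\text{ for }h\notin K\},\qquad
\Vh_K=\{z\in\C^d\mid z_h\ne0\text{ for }h\notin K\}.
\]
Since $\Delta$ is simple, the $\ell_j$ with $j\in I_\mu$ are affine coordinates on
$\fd^*$ for each vertex $\mu$, and near $\mu$ they identify $\Delta$ with an orthant.
So the sets $I_\xi$ are exactly the subsets of the sets $I_\mu$, and
$\cdd=\bigcup_\mu\Vh_{I_\mu}$.

Let $\rho\colon\C^d\to\fd_\C$ be the linear mapping $e_j\mapsto X_j$. Its kernel is
the complexification $\fn_\C$ of a subspace $\fn\subset\R^d$. At each vertex $\rho$
restricts to an isomorphism $\C^{I_\mu}\to\fd_\C$, so that
\begin{equation}\label{split}
\C^d=\fn_\C\oplus\C^{I_\mu}.
\end{equation}
Thus an element $Y$ of $\fn_\C$, or of $\fn$, is determined by its coordinates $Y_h$
with $h\notin I_\mu$, and these are arbitrary complex, or real, numbers.

Vectors are multiplied coordinatewise. We write $\exp W=(e^{2\pi iW_j})_j$,
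$T^d_\C=\exp\C^d$ and $T^d=\exp\R^d$, and we set
\[
G=\rho^{-1}(Q)\supset\Z^d,\qquad N_\C=\exp G,\qquad M=\cdd/N_\C .
\]
Then $D_\C\simeq\C^d/G\simeq T^d_\C/N_\C$. For a vertex $\mu$ let
\[
G_\mu=G\cap\C^{I_\mu},\qquad \Gamma_\mu=\exp G_\mu,\qquad
\Vt_\mu=\{z\in\C^d\mid z_h=1\text{ for }h\notin I_\mu\}\simeq\C^n .
\]
The group $G_\mu$ is real and isomorphic to $Q$, and $G=\fn_\C\oplus G_\mu$ by
(\ref{split}).

\begin{thm}[{\cite[Theorem 2.2]{BP1}}]\label{complex}
The natural mappings $\phi_\mu\colon\Vt_\mu/\Gamma_\mu\to M$ form an atlas, which
makes $M$ a complex quasifold of dimension $n$. The action of $D_\C$ on $M$ is
holomorphic, and one of its orbits is open and dense.
\end{thm}

One lemma will take care of both the charts and their overlaps. It lives on the
universal cover of $\Vh_K$. Let $E_K$ be a copy of $\C^d$. Define a mapping
$p_K\colon E_K\to\Vh_K$, and an action of the additive group $\C^d$ on $E_K$, by
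\[
p_K(x)_j=\begin{cases}x_j&j\in K,\\ e^{2\pi ix_j}&j\notin K,\end{cases}
\qquad\quad
(W\cdot x)_j=\begin{cases}e^{2\pi iW_j}x_j&j\in K,\\ x_j+W_j&j\notin K.\end{cases}
\]
Then $p_K(W\cdot x)=\exp(W)\,p_K(x)$, and $p_K$ is a covering whose deck
transformations come from $\Z^d\subset G$. Hence $p_K$ induces a homeomorphism
$E_K/G\simeq\Vh_K/N_\C$.

\begin{lemma}\label{section}
Let $\mu$ be a vertex, let $K\subset I_\mu$, and let $S_\mu$ be the subspace
$\C^{I_\mu}$ of $E_K$. Then
\[
\fn_\C\times S_\mu\longrightarrow E_K,\qquad (Y,s)\longmapsto Y\cdot s,
\]
is a biholomorphism, and $p_K$ induces a homeomorphism $S_\mu/G_\mu\simeq\Vh_K/N_\C$.
\end{lemma}

\begin{proof}
On the coordinates $h\notin I_\mu$ the action is by translations. So $x\in Y\cdot
S_\mu$ if and only if $Y_h=x_h$ for all $h\notin I_\mu$. By (\ref{split}) this has
exactly one solution $Y\in\fn_\C$, which is linear in $x$, and then $s=(-Y)\cdot x$.
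This is a holomorphic inverse. The group $G=\fn_\C\oplus G_\mu$ acts on
$\fn_\C\times S_\mu$ factor by factor, by translations on the first. Therefore
$E_K/G\simeq S_\mu/G_\mu$.
\end{proof}

We denote by $\sigma_\mu\colon E_K\to S_\mu$ the projection onto the second factor. It
slides each point along its $\fn_\C$-orbit until it reaches $S_\mu$.

\begin{proof}[Proof of Theorem~\ref{complex}]
In the setting of Lemma~\ref{section}, the group $G_\mu$ acts on $S_\mu$ through
$G_\mu/\Z^K$. This quotient acts freely on the connected dense set where $x_j\neq0$
for all $j\in K$. So $S_\mu/G_\mu$ is a model.

Take first $K=I_\mu$. Then $p_K$ identifies $S_\mu$ with $\Vt_\mu$ and $G_\mu/\Z^K$
with $\Gamma_\mu$. By the lemma, $\phi_\mu$ is a homeomorphism from a model onto the
open set $V_\mu=\Vh_{I_\mu}/N_\C$. These sets cover $M$.

Take next $K=I_\mu\cap I_\nu$, so that $V_\mu\cap V_\nu=\Vh_K/N_\C$. The preimage of
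this overlap in $\Vt_\mu$ is $\Vt_\mu\cap\Vh_K$, and its universal cover is
$p_K\colon S_\mu\to\Vt_\mu\cap\Vh_K$. The elements of $G_\mu$ lift those of
$\Gamma_\mu$ and include the deck transformations, so they give all the lifts. Thus
the overlap is the submodel $S_\mu/G_\mu$ in one chart, and likewise $S_\nu/G_\nu$ in
the other. Now $S_\mu$ and $S_\nu$ are cross-sections of the same action on the same
space $E_K$. Hence $\sigma_\nu\colon S_\mu\to S_\nu$ is a biholomorphism, with inverse
$\sigma_\mu$. It does not change the image of a point in $M$, so it lifts
$\phi_\nu^{-1}\circ\phi_\mu$.

Finally, the action of $T^d_\C$ on $\cdd$ descends to an action of $D_\C$ on $M$,
which is continuous because orbit projections are open. If $\fd_\C$ is identified with
$\C^{I_\mu}$ by $\rho$, the action on $V_\mu$ lifts to the holomorphic mapping
$\C^{I_\mu}\times\Vt_\mu\to\Vt_\mu$, $(W,z)\mapsto\exp(W)z$. The image of $(\C^*)^d$
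in $M$ is an open and dense orbit.
\end{proof}

\begin{ex}[An interval]\label{interval}
Let $\Delta=[0,1]$, $X_1=s$, $X_2=-t$ and $Q=s\Z+t\Z$, with $s,t>0$. Then
$\fn=\R(t,s)$. On the overlap of the two charts $K$ is empty, and $\fn_\C$ acts on
$E_K=\C^2$ by translations. The cross-sections are the two axes. Sliding $(\zeta,0)$
in the direction $(t,s)$ gives $(0,-\frac st\zeta)$, which is the change of charts
found in \cite{BP1}.
\end{ex}

\section{The K\"ahler structure}

We give $\C^d$ the form $\omega_0=\frac1{2\pi i}\sum_j dz_j\wedge d\bar z_j$, as in
\cite{BP1}. If $(u,v)=\operatorname{Re}\sum_j u_j\bar v_j$ is the Euclidean product,
then $\omega_0(iu,v)=\frac1\pi(u,v)$; this fixes the sign convention for K\"ahler
forms. Put
\[
N=\exp(G\cap\R^d),\qquad A=\exp(i\fn)=\{e^Y\mid Y\in\fn\},
\]
where $e^Y=(e^{Y_j})_j$. Since $G=(G\cap\R^d)\oplus i\fn$, we have $N_\C=NA$. Also
$D\simeq T^d/N$.

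The moment mapping $\Psi\colon\C^d\to\fn^*$ of $N$ has components
\[
\Psi_Y(z)=\sum_j Y_j\,(|z_j|^2+\lambda_j),\qquad Y\in\fn .
\]
Let $Z=\Psi^{-1}(0)$. The annihilator of $\fn$ consists of the vectors
$(\langle\xi,X_j\rangle)_j$ with $\xi\in\fd^*$. So $z\in Z$ if and only if
$|z_j|^2=\ell_j(\xi)$ for all $j$ and for some $\xi$, which then lies in $\Delta$. It
follows that
\begin{equation}\label{sweep}
Z\text{ is compact and $T^d$-invariant,}\qquad\text{and}\qquad T^d_\C\, Z=\cdd .
\end{equation}

The symplectic quotient $Z/N$ is described by the sets
\[
\Ut_\mu=\{z\in Z\mid z_h\in\R_{>0}\text{ for }h\notin I_\mu\}.
\]
For $w\in\C^{I_\mu}$ define $\xi(w)\in\fd^*$ by $\ell_j(\xi(w))=|w_j|^2$, $j\in
I_\mu$. Then $\Ut_\mu$ is the graph of the functions $z_h=\sqrt{\ell_h(\xi(w))}$,
$h\notin I_\mu$, over the open set where all the radicands are positive. That set is
star-shaped about $0$, because $\xi(cw)=(1-c^2)\mu+c^2\xi(w)$ for $0\le c\le1$. Since
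$\Gamma_\mu$ acts freely off the coordinate hyperplanes, $\Ut_\mu/\Gamma_\mu$ is a
real model.

The symplectic quasifold of \cite{P} is $Z/N$ with the natural mappings
$\psi_\mu\colon\Ut_\mu/\Gamma_\mu\to Z/N$ as charts and with the forms
$\omega_0|_{\Ut_\mu}$; see \cite[Section~3]{BP1}. We do not assume that these data are
an atlas and a symplectic form, since the proof will show it. The inclusion
$Z\subset\cdd$ induces a continuous $D$-equivariant mapping
\[
\chi\colon Z/N\longrightarrow M .
\]

\begin{thm}[{\cite[Theorem 3.2]{BP1}}]\label{kahler}
The mapping $\chi$ is an equivariant diffeomorphism of quasifolds, and it carries the
symplectic form of $Z/N$ to a K\"ahler form on $M$.
\end{thm}

Again the proof rests on a cross-section.

\begin{lemma}\label{product}
The set $Z$ is a submanifold of $\C^d$, with normal space $\fn z$ at $z$, and
\[
m\colon\fn\times Z\longrightarrow\cdd,\qquad m(Y,z)=e^Yz,
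\]
is a diffeomorphism.
\end{lemma}

\begin{proof}
Let $z\in Z$ and $Y\in\fn$. The point $z$ lies in some $\Vh_{I_\mu}$, so by
(\ref{split}) the equality $Yz=0$ forces $Y=0$. The gradient of $\Psi_Y$ at $z$ is
$2Yz$. Hence $0$ is a regular value of $\Psi$, and $T_zZ=(\fn z)^\perp$. The
differential of $m$ at $(0,z)$ is $(Y,v)\mapsto Yz+v$, which is therefore invertible.
By $A$-equivariance, $m$ is a local diffeomorphism everywhere.

If both $z$ and $e^Yz$ lie in $Z$, then
\[
0=\Psi_Y(e^Yz)-\Psi_Y(z)=\sum_jY_j\,(e^{2Y_j}-1)\,|z_j|^2 .
\]
All the terms are nonnegative, so $Yz=0$ and $Y=0$. Thus $m$ is injective, and it is a
diffeomorphism onto the open set $AZ\subset\cdd$.

Since $Z$ is compact, there is a neighborhood $B$ of the identity in $T^d_\C$ with
$BZ\subset AZ$. For $b\in B$ we get
\[
b\,(AZ)=A\,(bZ)\subset AZ .
\]
Every element $\exp W$ of $T^d_\C$ is a power of an element $\exp(W/k)$ of $B$. Hence
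$AZ$ contains $T^d_\C\,Z$, which is $\cdd$ by (\ref{sweep}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kahler}]
By Lemma~\ref{product}, the rule $r(e^Yz)=z$ defines a smooth retraction
$r\colon\cdd\to Z$ along the $A$-orbits. It commutes with $T^d$. As $N_\C=NA$, it
induces a continuous inverse of $\chi$. So $\chi$ is a homeomorphism.

We next compare the charts. Fix a vertex $\mu$, and consider the $A$-invariant set
\[
\{z\in\C^d\mid z_h\in\R_{>0}\text{ for }h\notin I_\mu\}\subset\cdd .
\]
The $A$-orbit of a point $z$ of this set meets $\Ut_\mu$ exactly once, at $r(z)$. It
also meets $\Vt_\mu$ exactly once, at $e^{-Y}z$, where $Y\in\fn$ is determined by
$Y_h=\log z_h$ for $h\notin I_\mu$. Both points depend smoothly on $z$. Therefore
\[
r\colon\Vt_\mu\longrightarrow\Ut_\mu
\]
is a diffeomorphism. It commutes with $\Gamma_\mu\subset T^d$, and on the models it
satisfies $\psi_\mu\circ r=\chi^{-1}\circ\phi_\mu$. In other words, the $\psi_\mu$ are
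the charts of Theorem~\ref{complex}, transported by the homeomorphism $\chi^{-1}$ and
reparametrized by equivariant diffeomorphisms. So they form an atlas, and $\chi$ is a
diffeomorphism of quasifolds.

It remains to study the forms $r^*(\omega_0|_{\Ut_\mu})$ on the $\Vt_\mu$. They are
all restrictions of the single closed, $N_\C$-invariant form
\[
\Omega=r^*(\omega_0|_Z)
\]
on $\cdd$. We claim that at each point $z$ this form is of type $(1,1)$ and
semipositive, with kernel $\fn_\C z$. Since $A$ acts by complex linear mappings and
preserves $\Omega$, we may assume that $z\in Z$. Write $v\in\C^d$ as
\[
v=v'+iY'z+Yz,\qquad v'\perp\fn_\C z,\quad Y,Y'\in\fn .
\]
The first two terms are orthogonal to $\fn z$, hence tangent to $Z$. The third is
tangent to the $A$-orbit. So $dr(v)=v'+iY'z$. Moreover
$\omega_0(iY'z,\cdot)=\frac1\pi(Y'z,\cdot)$ vanishes on $T_zZ$. Therefore
\[
\Omega_z(u,v)=\omega_0(u',v').
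\]
The projection $v\mapsto v'$ is complex linear with kernel $\fn_\C z$, which proves
the claim.

By (\ref{split}), at a point $z\in\Vt_\mu$ the tangent space $\C^{I_\mu}$ meets
$\fn_\C z$ only in $0$. So $\Omega|_{\Vt_\mu}$ is a $\Gamma_\mu$-invariant K\"ahler
form. Finally, let $K=I_\mu\cap I_\nu$. The form $p_K^*\Omega$ on
$E_K\simeq\fn_\C\times S_\nu$ is invariant under $\fn_\C$ and has the directions of
$\fn_\C$ in its kernel. It is therefore the pullback by $\sigma_\nu$ of its
restriction to $S_\nu$. Restricting this identity to $S_\mu$ shows that the local
forms correspond under the change of charts $\sigma_\nu\colon S_\mu\to S_\nu$. Hence
they define a K\"ahler form on $M$, and the forms $\omega_0|_{\Ut_\mu}$ define the
corresponding symplectic form on $Z/N$.
\end{proof}

\begin{remark}
The last paragraph of the proof of Lemma~\ref{product} differs from the familiar
argument that the image of a compact space is open and closed. That argument needs a
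Hausdorff target. The space $M$ is not Hausdorff in general, and to use $\cdd/A$
instead one must first prove that it is, as in \cite{PU,Pa}. Here no separation
property is used, and the properness of the $A$-action is a consequence of the lemma.
We do use that $\Delta$ is bounded, as it is in \cite{BP1}.
\end{remark}

\begin{ex}[The interval again]
In Example~\ref{interval}, the level set $Z$ is the ellipsoid
$|z_1|^2/s+|z_2|^2/t=1$, and $A=\{(c^t,c^s)\mid c>0\}$. At the vertex $0$ the two
cross-sections are
\[
\Ut_0=\Bigl\{\bigl(w,\sqrt{t-\tfrac ts|w|^2}\,\bigr)\Bigm| |w|^2<s\Bigr\},\qquad
\Vt_0=\C\times\{1\}.
\]
Sliding from the first to the second gives the lift
$w\mapsto w\,(t-\frac ts|w|^2)^{-t/(2s)}$ of $\chi$, a diffeomorphism from a disc
onto $\C$.
\end{ex}

\begin{thebibliography}{BP3}

\bibitem[BP1]{BP1} F. Battaglia and E. Prato, Generalized toric varieties for simple
nonrational convex polytopes, \emph{Internat. Math. Res. Notices} (2001), no.~24,
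1315--1337; arXiv:math/0004066.

\bibitem[BP2]{BP2} F. Battaglia and E. Prato, Generalized Laurent monomials in
nonrational toric geometry, arXiv:2212.11104.

\bibitem[BP3]{BP3} F. Battaglia and E. Prato, Algebraic toric quasifolds,
arXiv:2604.15192.

\bibitem[BZ]{BZ} F. Battaglia and D. Zaffran, Foliations modeling nonrational
simplicial toric varieties, \emph{Internat. Math. Res. Notices} (2015), no.~22,
11785--11815.

\bibitem[D]{D} T. Delzant, Hamiltoniens p\'eriodiques et images convexes de
l'application moment, \emph{Bull. Soc. Math. France} \textbf{116} (1988), 315--339.

\bibitem[DP]{DP} J. J. Duistermaat and A. Pelayo, Reduced phase space and toric
variety coordinatizations of Delzant spaces, arXiv:0704.0430.

\bibitem[G]{G} V. Guillemin, \emph{Moment maps and combinatorial invariants of
Hamiltonian $T^n$-spaces}, Progress in Mathematics 122, Birkh\"auser, 1994.

\bibitem[I]{I} H. Ishida, Torus invariant transverse K\"ahler foliations,
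arXiv:1505.06035.

\bibitem[KN]{KN} G. Kempf and L. Ness, The length of vectors in representation spaces,
\emph{Lecture Notes in Math.} \textbf{732} (1979), 233--243.

\bibitem[K]{K} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic
geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem[M]{M} L. Meersseman, A new geometric construction of compact complex
manifolds in any dimension, \emph{Math. Ann.} \textbf{317} (2000), 79--115.

\bibitem[Pa]{Pa} T. Panov, Exponential actions defined by vector configurations, Gale
duality, and moment-angle manifolds, arXiv:2411.03366.

\bibitem[PU]{PU} T. Panov and Y. Ustinovsky, Complex-analytic structures on
moment-angle manifolds, arXiv:1008.4764.

\bibitem[P]{P} E. Prato, Simple non-rational convex polytopes via symplectic geometry,
\emph{Topology} \textbf{40} (2001), 961--975.

\end{thebibliography}
\end{document}
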